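\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\overline{\varepsilon}}
\newcommand{\ZA}{{\bf Z}^{(\mathcal A)}}

\title{Multiple Ap\'ery-like sums from half of a connected sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P.~Akhilesh proved that each multiple zeta value is a $\bf Z$-linear combination of multiple Ap\'ery-like sums, and that exactly one such expression remains valid for all tails. We give a short self-contained proof. We restrict the connected sum of Seki and Yamamoto to one side of the diagonal. Moving a letter across it then leaves two diagonal terms behind, and these terms add up to the required combination, in closed form. Uniqueness comes from examining a minimal linear relation.
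\end{abstract}

\section*{Introduction}

Let $\ba=(a_1,\ldots,a_r)$ be a sequence of positive integers with $a_1\geqslant2$. For $m,n$ in ${\bf N}=\{0,1,2,\ldots\}$, consider the series
\begin{align}
\zeta(\ba)_{m,n}&=\sum_{n_1>\ldots>n_r>n}\binom{n_1+m}{m}^{-1}n_1^{-a_1}\cdots n_r^{-a_r},\label{zeta}\\
\sigma(\ba)_{n}&=\sum_{n_1>\ldots>n_r>n}\binom{2n_1}{n_1}^{-1}n_1^{-a_1}\cdots n_r^{-a_r}.\label{sigma}
\end{align}
They are the {\it double tails} of the multiple zeta value $\zeta(\ba)=\zeta(\ba)_{0,0}$ and the {\it tails} of the {\it multiple Ap\'ery-like sum} $\sigma(\ba)=\sigma(\ba)_0$.

The main theorem of Akhilesh's paper \cite{A2} extends Euler's identity $\zeta(2)=3\sigma(2)$. It says that there is one and only one formal $\bf Z$-linear combination $\delta(\ba)=\sum\lambda_\bb\bb$ of such sequences for which
\begin{equation}\label{main}
\zeta(\ba)_{n,n}=\sum\lambda_\bb\,\sigma(\bb)_n\qquad\text{for all }n\in\bf N.
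\end{equation}
Moreover $\delta$ preserves the weight, is invariant under duality, is given by an explicit formula, and is characterized by a functional equation. These statements, with the linear independence of tails over ${\bf C}(T)$ on which uniqueness rests, are Theorems 9, 10, 11 and 16 of the arXiv version of \cite{A2}. We prove all of them, using no result of \cite{A2} or of the earlier paper \cite{A1}.

In \cite{A2}, the map $\delta$ is constructed recursively and (\ref{main}) is proved by induction on the weight. This requires the duality of double tails, a recurrence relation between them and a decay estimate, all three derived in \cite{A1} from iterated integrals. The explicit formula is a further step. It is obtained either from four combinatorial lemmas, or from Theorem~9 of \cite{A1}, which solves the recurrence.

Here existence and the explicit formula are obtained together, and none of these ingredients is needed for them. We start from the {\it connected sum} of S.~Seki and S.~Yamamoto \cite{SY}, a double series of the shape
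\[
\sum_{p,q}\frac{p!\,q!}{(p+q)!}\,u(p)\,v(q),
\]
where $u$ and $v$ are nested harmonic sums encoded by binary words. Its value does not change when a letter is moved from $v$ to $u$. This is how they prove duality, and Seki \cite[\S5]{S} treats the duality of double tails in the same way. Our idea is to {\it keep only the terms with $p<q$}. This half sum equals $\zeta(\ba)_{n,n}$ before the first move and $0$ after the last one. At each move it loses two sums along the diagonal $p=q$, where the kernel is $\binom{2q}{q}^{-1}$. Adding up the losses gives (\ref{main}). The only computation is Lemma~\ref{L} of Section~\ref{s31}, and all the terms in it are non-negative.

Seki \cite[\S9]{S} mentions an unpublished proof by connected sums, due to M.~Ono and himself, of an Ap\'ery-like identity of Leshchiner. We have not seen that proof, and we know of no earlier derivation of (\ref{main}) from connected sums.

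Linear independence is proved in Section~\ref{s22}. We keep from \cite{A2} the idea of taking differences and looking at poles. The double induction and the three steps used there are replaced by a single equation, thanks to the classical device of normalizing a minimal relation; see \cite{DDMS} and \cite{B} for its use with hyperlogarithms and with Hurwitz multizeta functions.

The proof of existence and uniqueness is complete at the end of Section~\ref{s32}. In Section~\ref{s4} we deduce the functional equation, which shows that our $\delta$ is the map defined in \cite{A2}.

\section{Double tails of multiple zeta values}

\subsection{Compositions and binary words}

A {\it composition} is a finite sequence $\ba=(a_1,\ldots,a_r)$ of positive integers. It has {\it depth} $r$ and {\it weight} $|\ba|=a_1+\cdots+a_r$, and it is encoded by the binary word ${\bf w}(\ba)=0^{a_1-1}1\cdots0^{a_r-1}1$. The set $\mathcal A$ of {\it admissible} compositions consists of $\varnothing$ and of those with $a_1\geqslant2$. Thus the word $\eps_1\ldots\eps_k$ of a non-empty admissible composition $\ba$ has $\eps_1=0$ and $\eps_k=1$. Writing $\beps=1-\eps$, we define its {\it dual} $\overline\ba$ by ${\bf w}(\overline\ba)=\beps_k\ldots\beps_1$, and we put $\overline\varnothing=\varnothing$.

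Deleting the last entry of $\ba$ gives its {\it initial part} $\ba^{\rm init}$, with $\varnothing^{\rm init}=\varnothing$. Every function of a composition is extended by linearity to the free $\bf Z$-module $\ZA$ on $\mathcal A$.

\subsection{Two operators on sequences}

A {\it sequence} will be a map $u:{\bf N}\to[0,+\infty[$. Let $e_n$ be the sequence equal to $1$ at $n$ and to $0$ elsewhere. Define sequences $P_0u$ and $P_1u$, both vanishing at $0$, by
\begin{equation}
(P_0u)(q)=\frac{u(q)}q,\qquad (P_1u)(q)=\frac1q\sum_{0\leqslant j<q}u(j)\qquad(q\geqslant1).
\end{equation}
For a composition $\ba$ with word $\eps_1\ldots\eps_k$, put $\varphi^\ba_n=P_{\eps_1}\cdots P_{\eps_k}e_n$. Then $\varphi_n^\varnothing=e_n$, and for $\ba\neq\varnothing$
\begin{equation}\label{phi}
\varphi_n^\ba(q)=\sum_{q=n_1>\ldots>n_r>n}n_1^{-a_1}\cdots n_r^{-a_r},
\end{equation}
which is $0$ when $q\leqslant n$.

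\subsection{The kernel $C(p,q)$ and the double tails}

For $p,q\in\bf N$, let $C(p,q)=C(q,p)=p!\,q!/(p+q)!$. If $p\geqslant1$, then $C(p,j)$ tends to $0$ as $j$ grows, and $C(p,j-1)-C(p,j)=\frac pj\,C(p,j)$. This gives the telescoping sum of \cite{SY}:
\begin{equation}\label{tel}
\sum_{j>q}\frac{C(p,j)}j=\frac{C(p,q)}p\qquad(p\geqslant1,\ q\geqslant0).
\end{equation}

For $\ba\in\mathcal A$, definition (\ref{zeta}) reads
\begin{equation}\label{zeta2}
\zeta(\ba)_{m,n}=\sum_{q\geqslant0}C(m,q)\,\varphi_n^\ba(q).
\end{equation}
We use this formula for $\ba=\varnothing$ too, so that $\zeta(\varnothing)_{m,n}=C(m,n)$. The sum is at most $\zeta(\ba)$, hence finite.

\medskip
{\it Remark.}-- In \cite{A1,A2}, the double tail of a non-empty $\ba$ is first introduced as the iterated integral ${\rm It}\int_0^1((1-t)^m\omega_{\eps_1},\ldots,t^n\omega_{\eps_k})$, with $\omega_0=dt/t$ and $\omega_1=dt/(1-t)$. This is the same number. Indeed, multiplying a power series by $\omega_\eps$ and integrating from $0$ applies $P_\eps$ to its coefficients (when $\eps=0$, the series must have no constant term, as is the case here). The integral is therefore $\sum_{q\geqslant1}\varphi_n^\ba(q)\int_0^1(1-t)^mq\,t^{q-1}dt$, which is (\ref{zeta2}) by Euler's beta integral.

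\section{Tails of multiple Ap\'ery-like sums}

\subsection{Passing from one tail to the next}

For any composition $\ba$, admissible or not, put
\begin{equation}\label{sigma2}
\sigma(\ba)_n=\sum_{q\geqslant0}C(q,q)\,\varphi_n^\ba(q).
\end{equation}
This agrees with (\ref{sigma}) and gives $\sigma(\varnothing)_n=C(n,n)$. The series converges because $C(q,q)\leqslant2^{-q}$ and $\varphi_n^\ba(q)\leqslant q^r$ for $q\geqslant1$.

Let $n\geqslant1$ and $\ba\neq\varnothing$. Setting apart the terms with $n_r=n$ in $\varphi_{n-1}^\ba$, we find
\begin{equation}\label{step}
\varphi_{n-1}^\ba=\varphi_n^\ba+n^{-a_r}\varphi_n^{\ba^{\rm init}}.
\end{equation}
This and the value of $C(n-1,n-1)/C(n,n)$ give
\begin{equation}\label{rec}
\sigma(\ba)_{n-1}=\sigma(\ba)_n+n^{-a_r}\sigma(\ba^{\rm init})_n,\qquad
\sigma(\varnothing)_{n-1}=\Big(4-\frac2n\Big)\sigma(\varnothing)_n.
\end{equation}

\subsection{Linear independence over the rational functions}\label{s22}

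\begin{thm}\label{T1}
Let $(f_\bb)$ be a finitely supported family in ${\bf C}(T)$, indexed by all compositions. If $\sum_\bb f_\bb(n)\,\sigma(\bb)_n=0$ for all large $n$, then every $f_\bb$ is zero.
\end{thm}

Call such a family a {\it relation}, and suppose that a non-zero relation exists. Choose one for which the largest depth $r$ in the support is minimal and, subject to this, the support has as few elements of depth $r$ as possible. Since $\sigma(\varnothing)_n\neq0$, we have $r\geqslant1$. After a division, we may assume that $f_\ba=1$ for some $\ba$ of depth $r$.

Write the relation at $n-1$, apply (\ref{rec}), and subtract the relation at $n$. The result is a relation with coefficients
\[
g_\bb(T)=\rho_\bb(T)f_\bb(T-1)-f_\bb(T)+\sum_{j\geqslant1}T^{-j}f_{(\bb,j)}(T-1),
\]
where $\rho_\varnothing=4-2/T$ and $\rho_\bb=1$ for $\bb\neq\varnothing$. When $\bb$ has depth $\geqslant r$, we have $g_\bb=f_\bb(T-1)-f_\bb(T)$, which vanishes if $f_\bb=0$ or if $\bb=\ba$. By minimality, all the $g_\bb$ are zero. In particular the $f_\bb$ of depth $r$ are periodic, hence constant. Now take $\bb=\ba^{\rm init}$, and write $f=f_\bb$ and $\rho=\rho_\bb$. The equation $g_\bb=0$ becomes
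\begin{equation}\label{diff}
f(T)-\rho(T)f(T-1)=\sum_{j\geqslant1}c_jT^{-j},
\end{equation}
where the $c_j=f_{(\bb,j)}$ are constants, almost all zero, and $c_{a_r}=1$.

Neither $\rho$ nor the right-hand side has a pole outside $0$, and $\rho$ vanishes at no positive integer. So a pole of $f$ at $z\notin\bf N$ forces one at $z-1\notin\bf N$, and a pole at $z\in\bf N$ forces one at $z+1$. As $f$ has finitely many poles, it has none, and is a polynomial. The left-hand side of (\ref{diff}) is then a polynomial if $\rho=1$ or $f=0$, and is otherwise equivalent to $-3f(T)$ at infinity. But the right-hand side is non-zero and tends to $0$ at infinity. This is a contradiction.\qed

\section{From multiple zeta values to Ap\'ery-like sums}

\subsection{The half sum and the diagonal sum}\label{s31}

For two sequences $u$ and $v$, define elements of $[0,+\infty]$ by
\begin{equation}
H(u,v)=\sum_{0\leqslant p<q}C(p,q)\,u(p)\,v(q),\qquad
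D(u,v)=\sum_{q\geqslant0}C(q,q)\,u(q)\,v(q).
\end{equation}

\begin{lem}\label{L}
We have
\begin{align}
H(u,P_0v)&=H(P_1u,v)+2D(P_1u,v),\label{move0}\\
H(u,P_1v)&=H(P_0u,v)+D(P_0u,v)+D(u,P_1v)\qquad\text{if }u(0)=0.\label{move1}
\end{align}
\end{lem}

Each side is a series in the products $u(p)v(q)$ with non-negative coefficients. It is therefore enough to take $u=e_p$ and $v=e_q$.

Both sides of (\ref{move0}) vanish unless $p<q$. In that case, by (\ref{tel}), the left-hand side is
\[
\frac{C(p,q)}q=\sum_{p<j<q}\frac{C(j,q)}j+\frac{C(q,q)}q+\sum_{j>q}\frac{C(j,q)}j .
\]
The first term is $H(P_1u,v)$ and the second is $D(P_1u,v)$. The third equals the second, again by (\ref{tel}).

In (\ref{move1}) we have $p\geqslant1$, and the left-hand side is
\[
\sum_{j>\max(p,q)}\frac{C(p,j)}j=\frac{C(p,\max(p,q))}p .
\]
According as $p<q$, $p=q$ or $p>q$, this is the first, second or third term on the right of (\ref{move1}), and the other two terms vanish.\qed

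\subsection{The main theorem}\label{s32}

We first note that diagonal sums are Ap\'ery-like. Let $\bb$ and $\bc$ be non-empty compositions, of depths $r$ and $s$. Consider the pairs of sets $I,J$ with $|I|=r$, $|J|=s$, $1\in I\cap J$ and $I\cup J=\{1,\ldots,t\}$ for some $t$. For each pair, form a composition of depth $t$ by placing the entries of $\bb$ in order at the positions $I$ and those of $\bc$ in order at the positions $J$, adding entries that share a position. Let $\bb\circledast\bc=\bc\circledast\bb$ be the sum of these compositions; this is the variant of the stuffle product used in \cite{A2}. Each term has weight $|\bb|+|\bc|$, and is admissible since it begins with $b_1+c_1\geqslant2$.

By (\ref{phi}), the product $\varphi_n^\bb(q)\varphi_n^\bc(q)$ is a sum over pairs of decreasing chains which both start at $q$. Merging the two chains into one shows that it equals $\varphi_n^{\bb\circledast\bc}(q)$. Hence
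\begin{equation}\label{diag}
D(\varphi_n^\bb,\varphi_n^\bc)=\sigma(\bb\circledast\bc)_n .
\end{equation}

\begin{thm}\label{T2}
For each $\ba\in\mathcal A$, there is a unique $\delta(\ba)\in\ZA$ such that
\begin{equation}\label{eq}
\zeta(\ba)_{n,n}=\sigma(\delta(\ba))_n\qquad\text{for all }n\in\bf N.
\end{equation}
In particular $\zeta(\ba)=\sigma(\delta(\ba))$. We have $\delta(\varnothing)=\varnothing$ and, if $\ba\neq\varnothing$ has word $\eps_1\ldots\eps_k$,
\begin{equation}\label{delta}
\delta(\ba)=\sum_{i=1}^{k-1}(1+\beps_i+\eps_{i+1})\;\bb_i\circledast\bc_i,
\end{equation}
where ${\bf w}(\bb_i)=\beps_i\ldots\beps_1$ and ${\bf w}(\bc_i)=\eps_{i+1}\ldots\eps_k$. The element $\delta(\ba)$ is homogeneous of weight $|\ba|$, and $\delta(\overline\ba)=\delta(\ba)$.
\end{thm}

Uniqueness follows from Theorem~\ref{T1}, and for $\ba=\varnothing$ both sides of (\ref{eq}) are $C(n,n)$. Let $\ba\neq\varnothing$ and fix $n$. Since $\beps_1=\eps_k=1$, the compositions $\bb_i$ and $\bc_i$ are defined for $0\leqslant i\leqslant k$, and only $\bb_0$ and $\bc_k$ are empty. Put
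\[
u_i=\varphi_n^{\bb_i},\qquad v_i=\varphi_n^{\bc_i},\qquad H_i=H(u_i,v_i),\qquad D_i=D(u_i,v_i).
\]
We have $u_0=v_k=e_n$, while $v_0=\varphi_n^\ba$ and $u_k$ vanish on $\{0,\ldots,n\}$. Therefore
\[
H_0=\zeta(\ba)_{n,n},\qquad H_k=0,\qquad D_0=D_k=0 .
\]
For $1\leqslant i\leqslant k$, we have $v_{i-1}=P_{\eps_i}v_i$ and $u_i=P_{\beps_i}u_{i-1}$. If $\eps_i=1$, then $i\geqslant2$, so $u_{i-1}(0)=0$. Lemma~\ref{L} thus applies to $u_{i-1}$ and $v_i$, and gives
\begin{equation}\label{loss}
H_{i-1}=H_i+(1+\beps_i)D_i+\eps_iD_{i-1}.
\end{equation}
Substituting these $k$ equalities into one another, we obtain
\[
\zeta(\ba)_{n,n}=\sum_{i=1}^{k-1}(1+\beps_i+\eps_{i+1})D_i .
\]
By (\ref{diag}), this is (\ref{eq}) with $\delta(\ba)$ given by (\ref{delta}).

Every term of (\ref{delta}) has weight $k$. The term of index $k-i$ for $\overline\ba$ is the term of index $i$ for $\ba$ with its two factors exchanged, whence $\delta(\overline\ba)=\delta(\ba)$.\qed

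\subsection{Examples}

\subsubsection*{a) Euler's identity}

For $\ba=(2)$ and $n=0$, the two equalities (\ref{loss}) are
\[
\zeta(2)=H_1+2\sigma(2),\qquad H_1=\sigma(2),\qquad\text{where }
H_1=\sum_{0<p<q}\frac{(p-1)!\,(q-1)!}{(p+q)!}.
\]
Here $H_1$ is the part above the diagonal of B.~Cloitre's double series for $\zeta(2)$, recalled in \cite[\S1]{KMS}. We claim no novelty for this case.

\subsubsection*{b) Weights 3 and 4}

For the words $001$ and $0011$, formula (\ref{delta}) gives
\begin{align*}
\delta(3)&=2\,(1)\circledast(2)+3\,(1,1)\circledast(1)=2\,(3)+3\,(2,1),\\
\delta(3,1)&=2\,(1)\circledast(2,1)+3\,(1,1)\circledast(1,1)+2\,(2,1)\circledast(1)\\
&=4\,(3,1)+3\,(2,2)+6\,(2,1,1),
\end{align*}
in agreement with the values computed recursively in \cite{A2}.

\section{The functional equation of the map $\delta$}\label{s4}

\subsection{Duality}

We now need the duality of double tails, due to Akhilesh \cite{A1}. For completeness we include its proof by the whole connected sum, taken from \cite{SY,S}.

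\begin{lem}\label{dual}
We have $\zeta(\ba)_{m,n}=\zeta(\overline\ba)_{n,m}$ for all $\ba\in\mathcal A$ and $m,n\in\bf N$.
\end{lem}

This is clear for $\ba=\varnothing$. Otherwise, put $Z(u,v)=\sum_{p,q\geqslant0}C(p,q)u(p)v(q)$. By (\ref{tel}), we have $Z(u,P_0v)=Z(P_1u,v)$ if $v(0)=0$, and symmetrically $Z(u,P_1v)=Z(P_0u,v)$ if $u(0)=0$. Since $\eps_1=0$ and $\eps_k=1$, it follows that $Z(\varphi_m^{\bb_i},\varphi_n^{\bc_i})$ does not depend on $i$. Compare $i=0$ with $i=k$.\qed

\subsection{A recursive characterization of $\delta$}

Following \cite{A2}, define the {\it final part} $\ba^{\rm fin}$ of $\ba\in\mathcal A$ as the dual of $(\overline\ba)^{\rm init}$, and its {\it middle part} as $\ba^{\rm mid}=(\ba^{\rm fin})^{\rm init}$.

\begin{thm}\label{T3}
For every non-empty $\ba\in\mathcal A$, we have
\begin{equation}\label{fe}
\delta(\ba)^{\rm init}=\delta(\ba^{\rm init}+\ba^{\rm mid}+\ba^{\rm fin}).
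\end{equation}
No other weight-preserving linear map $\ZA\to\ZA$ fixes $\varnothing$ and satisfies {\rm(\ref{fe})}.
\end{thm}

Fix $n\geqslant1$. For $\bb\in\mathcal A$, put $z(\bb)_{p,q}=n^{|\bb|}\zeta(\bb)_{p,q}$ and $s(\bb)=n^{|\bb|}\sigma(\bb)_n$. If $\bb\neq\varnothing$, then (\ref{step}) gives the first of the equalities
\[
z(\bb)_{m,n-1}=z(\bb+\bb^{\rm init})_{m,n},\qquad z(\bb)_{n-1,m}=z(\bb+\bb^{\rm fin})_{n,m},
\]
and the second follows by Lemma~\ref{dual}. The first also holds for $\bb=\varnothing$ and $m=n$, because $C(n,n-1)=2C(n,n)$. Applying the second and then the first, we recover the recurrence of \cite{A1}:
\[
z(\ba)_{n-1,n-1}=z(\ba+\ba^{\rm fin})_{n,n-1}=z(\ba)_{n,n}+z(\ba^{\rm init}+\ba^{\rm mid}+\ba^{\rm fin})_{n,n}.
\]
Since $\delta$ preserves the weight, (\ref{eq}) shows that the last term is $s(\delta(\ba^{\rm init}+\ba^{\rm mid}+\ba^{\rm fin}))$. Likewise (\ref{eq}) and (\ref{rec}) give $z(\ba)_{n-1,n-1}-z(\ba)_{n,n}=s(\delta(\ba)^{\rm init})$. So if $\sum\mu_\bb\bb$ is the difference of the two sides of (\ref{fe}), then $\sum\mu_\bb n^{|\bb|}\sigma(\bb)_n=0$ for all $n\geqslant1$. By Theorem~\ref{T1}, all the $\mu_\bb$ vanish.

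Finally, a composition of given weight is determined by its initial part, and $\ba^{\rm init}$, $\ba^{\rm mid}$, $\ba^{\rm fin}$ have smaller weight than $\ba$. The last assertion follows by induction on the weight.\qed

\medskip
{\it Remark.}-- By Theorem~\ref{T2}, $\delta$ factors through the classes $[\ba]=\{\ba,\overline\ba\}$. By Theorem~\ref{T3}, the induced map is the one denoted by $\delta$ in \cite{A2}, where (\ref{fe}) serves as the definition.

\end{document}
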